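\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Nor{\mathcal{N}(0,I)}
\def\dist{{\rm dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Goldstein stationarity of subdifferentially polynomially bounded functions in $\widetilde O(d^2\delta^{-1}\epsilon^{-1})$ function evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized zeroth-order algorithm that finds a $(\delta,\epsilon)$-Goldstein stationary point of any subdifferentially polynomially bounded (SPB) function on $\R^d$ that is bounded below. It uses $\widetilde O(d^2\Delta/(\delta\epsilon))$ exact function values, where $\Delta$ is the initial optimality gap. No quadratic growth or level-boundedness is assumed, and the size of the subgradients enters only through logarithms. The rate is new even for globally Lipschitz functions, for which the known polynomial bounds have order $\epsilon^{-3}$ with function values and $\epsilon^{-2}$ with gradients. We also prove a lower bound $\widetilde\Omega(d^2+d^{3/2}\Delta/(\delta\epsilon))$ for randomized algorithms when $d$ is at least logarithmic in $\Delta/(\delta\epsilon)$. Thus neither the exponent of $d$ nor that of $\Delta/(\delta\epsilon)$ can be lowered, although the two bounds differ by up to a factor $\sqrt d$.
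\end{abstract}

\section{Introduction}

A zeroth-order algorithm learns about its objective $f$ only by evaluating it. When $f$ is neither smooth nor convex, the usual target is a \emph{$(\delta,\epsilon)$-stationary point}: a point at which some convex combination of subgradients taken within distance $\delta$ has norm at most $\epsilon$ \cite{Goldstein,Zhang20}. Most complexity results for this task assume global Lipschitz continuity. Lei, Pong, Sun and Yue \cite{LPSY} studied the following larger class, which includes polynomials and the training losses of common neural networks.

\begin{definition}[\cite{LPSY}]
A locally Lipschitz $f:\R^d\to\R$ is \emph{subdifferentially polynomially bounded} (SPB) if, for some ${\rm R}_1\ge0$, ${\rm R}_2>0$ and integer $m\ge0$,
\begin{equation}\label{spb}
\|\zeta\|\le {\rm R}_1\|x\|^m+{\rm R}_2\qquad\forall x\in\R^d,\ \zeta\in\partial_Cf(x).
\end{equation}
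\end{definition}

Their algorithm uses the Gaussian smoothing of \cite{NS}. For $m\ge1$, their Goldstein complexity bound \cite[Theorem~5.2]{LPSY} corresponds to $O(\epsilon^{-4-2/\min\{m,d\}})$ evaluations. It controls a fractional moment of the stationarity measure, and it assumes quadratic growth away from a bounded set of minimizers. Xia, Lin and Deng \cite{XLD} later obtained $\widetilde O(d^{3/2}\delta^{-1}\epsilon^{-3})$ under a more general subgradient growth condition, assuming level-boundedness. Here and below, a tilde hides logarithmic factors.

More is known for $L$-Lipschitz functions. Let $\Delta=f(x^0)-\inf f$ and $N=\Delta/(\delta\epsilon)$. Following \cite{LZJ,CXL,CMO}, Kornowski and Shamir \cite{KS24} reached $O(dNL^2/\epsilon^2)$ evaluations. Davis, Drusvyatskiy, Lee, Padmanabhan and Ye \cite{DDLPY} used cutting planes to obtain $\widetilde O(dNL/\epsilon)$ evaluations of $f$ \emph{and its gradient}, and removed the factor $L/\epsilon$ for weakly convex $f$. Xia and Yuan \cite{XY} showed that the rate of \cite{KS24} is optimal for stochastic oracles in a range of parameters. For exact values, the oracle used in \cite{LPSY} and here, they proved a lower bound $\Omega(dN)$ in dimension $d\gtrsim N\ln N$ and asked whether the algorithms or the lower bound could be improved. We improve both. Our contributions are as follows.

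\begin{enumerate}
\item We construct a separation routine for arbitrary Lipschitz functions. Given a segment along which the function increases, it uses $\widetilde O(d)$ values to approximately separate that direction from the directions of monotone decrease (Theorem~\ref{thm:sep}). Its cost is polylogarithmic in the Lipschitz constant.

\item We find a $(\delta,\epsilon)$-stationary point of any SPB function that is bounded below with
\[
\widetilde O\big(d\,(1+N)\min\{d,\,1+\bar L^2/\epsilon^2\}\big),\qquad \bar L={\rm R}_1(\|x^0\|+4\Delta/\epsilon+\delta)^m+{\rm R}_2,
\]
evaluations (Theorem~\ref{thm:main}). The guarantee holds with high probability and in expectation. In particular, the order in $\epsilon$ is $\widetilde O(\epsilon^{-1})$ for every $m$.

\item We show that $\widetilde\Omega(d^2+d^{3/2}N)$ evaluations are necessary whenever $d\gtrsim\ln N$ (Theorem~\ref{thm:lower}). Both exponents in $d^2N$ are therefore best possible. We do not prove that the full product $d^2N$ is necessary.
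\end{enumerate}

Section~\ref{sec2} collects notation and standard facts. Section~\ref{sec3} develops the separation routine, section~\ref{sec4} applies it to SPB minimization, and section~\ref{sec5} proves the lower bound.

\section{Notation and preliminaries}\label{sec2}

We write $\B(x,r)$ for the closed Euclidean ball, $\B_r=\B(0,r)$, $\B=\B_1$, and $\hat y=y/\|y\|$. The canonical basis vectors are $e_i$. The number $[x]_b$ is the projection of $x\in\R$ onto $[-b,b]$, and $\|X\|_2=(\E X^2)^{1/2}$ for a random variable $X$. The letters $c,C$ denote positive absolute constants that may change between occurrences. Complexity means the number of exact function evaluations; other computation is not counted.

The Clarke subdifferential \cite{Clarke} is $\partial_Cf$, and the Goldstein $\delta$-subdifferential is the compact convex set
\[
\partial_G^\delta f(x)={\rm conv}\bigcup\nolimits_{y\in\B(x,\delta)}\partial_Cf(y).
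\]
Thus $x$ is $(\delta,\epsilon)$-stationary if $\dist(0,\partial^\delta_Gf(x))\le\epsilon$. We use the following facts.

\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} If the uniform distribution on a convex body $\mathcal K\subset\R^d$ has mean $u$ and covariance $\Sigma$, then $\ip{v-u}{\Sigma^{-1}(v-u)}\le d(d+2)$ for all $v\in\mathcal K$ \cite[Theorem~4.1]{KLS}.
\item\label{F2} By Borell's lemma \cite{Borell}, there is an absolute $\kappa\in(0,1/5]$ such that $\E|X|\ge5\kappa\|X\|_2$ for every real log-concave $X$. We fix this $\kappa$ throughout.
\item\label{F3} If $\varphi$ is $\Lambda$-Lipschitz and $w\sim\Nor$, then $\PP(\varphi(w)-\E\varphi(w)>t)\le e^{-t^2/(2\Lambda^2)}$ for $t\ge0$.
\item\label{F4} If $w_1,\dots,w_M$ are independent standard Gaussian vectors in $\R^n$ and $M\ge Cn$, then $M^{-1}\sum_i(1,w_i)(1,w_i)^\top\succeq I/2$ with probability at least $0.99$ \cite[Theorem~5.39]{Vershynin}.
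\item\label{F5} A Gaussian vector with identity covariance on an affine subspace, conditioned on a convex set, has covariance $\preceq I$ \cite{BL}. Applying this to its exponential tilts shows that the conditioned vector $Z$ satisfies $\PP(\ip{Z-\E Z}{v}>t)\le e^{-t^2/2}$ for $\|v\|\le1$ and $t\ge0$.
\end{enumerate}

\section{Separating directions using function values}\label{sec3}

In this section $F:\R^n\to\R$ is $\Lambda$-Lipschitz, and $q^0$ is a unit vector with $F(q^0)-F(0)\ge1$. Fix an integer $\ell\ge C_0\ln(2n\Lambda)$ and set
\[
\eta=\ell^{-2},\qquad K=n\ell^5,\qquad M=K\ell^2.
\]
The absolute constant $C_0$ is taken sufficiently large. In particular, $\ell$ exceeds any given absolute constant, and each fixed polynomial in $n,\Lambda,\ell$ below is at most $e^{\ell/10}$.

Sampling gradients along $[0,q^0]$ is slow because $F$ may increase on only a $1/\Lambda$ fraction of the segment. We instead look for shorter, slightly tilted segments whose slope is larger by a constant factor. This can succeed only logarithmically many times. Once it fails, $F$ is nearly affine at a random smaller scale, with an error measured against the current slope rather than $\Lambda$. The idea that a nearly maximal slope forces differentiability goes back to Preiss \cite{Preiss}, and summing deviations from linearity over scales is the method of quantitative differentiation \cite{Dorronsoro}.

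A \emph{chord} $(a,t,q)$ is the segment from $a$ to $a+tq$. Its \emph{slope} is $D(a,t,q)=[F(a+tq)-F(a)]/t$. Given a chord and a number $S\ge1$, draw $U$ uniformly from $[0,1)$ and $\xi,w\sim\Nor$, independently, and put
\[
r_k=2^{-k}t,\qquad z=a+r_\ell\xi+Utq,\qquad z_k=a+r_\ell\xi+\lfloor2^kU\rfloor r_kq .
\]
Let $\mathcal I$ be the set of pairs $(k,\lambda)\in\{0,\dots,2K\}\times\{0,1,\sqrt2\}$ such that $\lambda=0$ whenever $k<2\ell$. We use two random objects.
\begin{itemize}
\item A \emph{probe} is the chord $(z_k,r_k,q+\lambda\eta w)$, with $(k,\lambda)$ uniform on $\mathcal I$.
\item A \emph{window} is the pair $(z,k)$, with $k$ uniform on $\{3\ell+1,\dots,3\ell+K\}$. It defines the function
\begin{equation}\label{phi}
\phi(w)=\left[\frac{F(z+r_k\eta w)-F(z)}{r_kS}\right]_8 .
\end{equation}
\end{itemize}
For a bounded measurable $\phi$ and $w\sim\Nor$, we write
\[
g_\phi=\E[\phi(w)w],\qquad R_\phi(w)=\phi(w)-\E\phi-\ip{g_\phi}{w}.
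\]

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:hermite}
Let $\phi,\phi',\psi$ be bounded measurable functions, and let $w,w'\sim\Nor$ be independent. Then $\|R_\phi\|_2^2\le2\,\E[(\phi(w)+\phi'(w')-\psi(w+w'))^2]$.
\end{lemma}
\begin{proof}
Let $\phi_i,\phi'_i$ be the Hermite components of degree $i$. The expectation is smallest when $\psi(w+w')$ is the conditional expectation of $\phi(w)+\phi'(w')$ given $w+w'$, namely $\sum_i2^{-i/2}(\phi_i+\phi_i')((w+w')/\sqrt2)$. Its value is then
\[
\sum_{i\ge1}\big(\|\phi_i\|_2^2+\|\phi'_i\|_2^2-2^{-i}\|\phi_i+\phi_i'\|_2^2\big)\ge\sum_{i\ge2}(1-2^{1-i})\|\phi_i\|_2^2\ge\tfrac12\|R_\phi\|_2^2.\qedhere
\]
\end{proof}

Write $X_{k,\lambda}=D(z_k,r_k,q+\lambda\eta w)/S$ and $\pi_{k,\lambda}=\PP(X_{k,\lambda}\ge1.01)$. We call the chord \emph{quiet} if $\sum_{\mathcal I}\pi_{k,\lambda}\le10^{-3}$.

\begin{lemma}[Linearization near a quiet chord]\label{lem:quiet}
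Let $(a,t,q)$ be quiet, with $D(a,t,q)\ge S\ge1$ and $\|q\|\le2\sqrt n$. With probability at least $3/4$ over the window, the function \eqref{phi} satisfies
\[
\|R_\phi\|_2^2\le C/K\qquad\text{and}\qquad\ip{g_\phi}{q}\ge\eta/4 .
\]
\end{lemma}
\begin{proof}
We first observe that small translations barely affect the law of a slope. Let $w'$ be an independent copy of $w$, let $k\ge2\ell$, and let $b$ be a function of $(w,w')$ with $\E\|b\|\le C\sqrt n\,r_{2\ell}$. Given $(U,w,w')$, the points $z+b$ and $z_k$ are Gaussian with covariance $r_\ell^2I$, and their means differ by at most $\|b\|+r_k\|q\|$. So the laws of $(z+b,w,w')$ and $(z_k,w,w')$ are within $C\sqrt n\,2^{-\ell}\le K^{-2}$ in total variation. Consequently, if $\tilde w\sim\mathcal N(0,\lambda^2I)$ is a linear combination of $w,w'$, then
\begin{equation}\label{tv}
\text{the law of $D(z+b,r_k,q+\eta\tilde w)/S$ is within $K^{-2}$ of the law of $X_{k,\lambda}$.}
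\end{equation}

\emph{Step 1: slopes in the direction $q$ stay positive.} Let $\chi$ be the projection onto $[0,1.01]$. Since $X_{0,0}\ge1-2^{1-\ell}\Lambda\|\xi\|$, we have $\E\chi(X_{0,0})\ge0.999$. Given $\xi$ and $z_k$, the variable $X_{k+1,0}$ takes two equally likely values with average $X_{k,0}$. If both are at most $1.01$, Jensen's inequality applies, as $\chi$ is convex on $(-\infty,1.01]$. The other case has probability at most $2\pi_{k+1,0}$ and lowers the conditional mean of $\chi$ by at most $0.505$. Hence $\E\chi(X_{k,0})\ge0.99$ for all $k\le2K$. Markov's inequality for $1.01-\chi$ gives
\begin{equation}\label{axis}
\PP(X_{k,0}\le1/2)\le0.04\qquad(0\le k\le2K).
\end{equation}

\emph{Step 2: second differences are small at most scales.} For a window $(z,k)$ put $r=r_k$, $\tilde F=(F-F(z))/(rS)$, and
\[
y_0=z-rq,\quad y_1=z+r\eta w,\quad y_2=z+rq+r\eta w',\quad y_3=z+2rq,\quad y_4=z+3rq.
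\]
With $\bar y=(y_1+y_2)/2$, define
\[
Z_i=\tilde F(y_i)-\tilde F(y_{i-1}),\qquad Y_1=2[\tilde F(\bar y)-\tilde F(y_1)],\qquad Y_2=2[\tilde F(y_2)-\tilde F(\bar y)].
\]
These six variables are slopes of the form in \eqref{tv}, and $Z_2=(Y_1+Y_2)/2$. Let $\mathcal B$ be the event that one of them exceeds $2$. By quietness and \eqref{tv}, the probabilities $\PP(\mathcal B\mid k)$ sum to at most $C$ over the $K$ values of $k$.

Let $\mathcal Y=(Y_1-Y_2)^2\mathbf 1\{Y_1,Y_2\in[-14,2]\}$ and $\Psi(x)=(14+\min\{\max\{x,-14\},2\})^2$. The function $\Psi$ takes values in $[0,256]$ and is convex on $(-\infty,2]$, so
\[
\tfrac14\mathcal Y\le\tfrac12\Psi(Y_1)+\tfrac12\Psi(Y_2)-\Psi(Z_2)+256\cdot\mathbf 1_{\mathcal B}.
\]
For fixed $k$, the expectation of the first three terms is $\E\Psi(X_{k+1,\sqrt2})-\E\Psi(X_{k,\sqrt2})+O(K^{-2})$ by \eqref{tv}. This telescopes in $k$. Averaging over $k$ and using Markov's inequality, we find that with probability at least $0.95$ the window satisfies
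\begin{equation}\label{energy}
\E_{w,w'}[\mathcal Y+\mathbf 1_{\mathcal B}]\le C/K.
\end{equation}

\emph{Step 3: $\phi$ is nearly affine.} Let $Z_i^0$ be the value of $Z_i$ at $w=w'=0$. By \eqref{tv}, quietness, and \eqref{axis} at level $k-2$, with probability at least $0.95$ the window satisfies
\begin{equation}\label{spindle}
F(y_4)\ge F(y_0)\qquad\text{and}\qquad Z_1^0,\dots,Z_4^0\le2.
\end{equation}
Fix a window satisfying \eqref{energy} and \eqref{spindle}. Four numbers that are at most $2$ and have a nonnegative sum lie in $[-6,2]$. Thus $Z_i^0\in[-6,2]$. Outside $\mathcal B$ we likewise have $Z_i\in[-6,2]$, and therefore
\[
Y_1,Y_2\in[-14,2],\qquad|\tilde F(y_1)|=|Z_1-Z_1^0|\le8,\qquad|\tilde F(y_2)|\le14.
\]
In particular, the clipping in \eqref{phi} changes the value with probability at most $C/K$. Put $\phi'(w')=[\tilde F(y_2)]_{14}$ and $\psi(w+w')=[2\tilde F(\bar y)]_{22}$. Since $\tilde F(y_1)+\tilde F(y_2)-2\tilde F(\bar y)=(Y_2-Y_1)/2$, we obtain
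\[
(\phi(w)+\phi'(w')-\psi(w+w'))^2\le\mathcal Y/4+44^2\,\mathbf 1_{\mathcal B}.
\]
Lemma~\ref{lem:hermite} and \eqref{energy} give $\|R_\phi\|_2^2\le C/K$.

\emph{Step 4: the linear part increases along $q$.} Choose $\tau\in[\frac1{4\sqrt n},\frac1{2\sqrt n}]$ with $\eta\tau=2^{-i}$ for an integer $i$. Then $i\le\ell$, so $k+i\le2K$. By \eqref{tv}, \eqref{axis} and Markov's inequality, with probability at least $0.9$ the window also satisfies
\[
\PP_w\big(D(y_1,r\eta\tau,q)\le S/2\big)\le1/2.
\]
Let $E$ be the set of $w$ at which the clipping changes the value or $|R_\phi(w)|>10\|R_\phi\|_2$. Then $\PP(w\in E)\le0.02$. As $\|\tau q\|\le1$, the Cauchy--Schwarz inequality for the Gaussian likelihood ratio gives $\PP(w+\tau q\in E)\le\sqrt{0.02e}<0.24$. So there is a $w$ with $w\notin E$, $w+\tau q\notin E$ and $D(y_1,r\eta\tau,q)>S/2$. For this $w$,
\[
\eta\tau/2\le\phi(w+\tau q)-\phi(w)\le\tau\ip{g_\phi}{q}+20\|R_\phi\|_2 .
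\]
Hence $\ip{g_\phi}{q}\ge\eta/2-C\sqrt{n/K}=\eta/2-C\ell^{-5/2}\ge\eta/4$. The three requirements on the window fail with total probability at most $0.2$.
\end{proof}

We estimate $g_\phi$ from independent samples $w_1,\dots,w_{2M}\sim\Nor$. Let $b_1+\ip{g_1}{\cdot}$ be the least squares affine fit to $\phi$ on the first $M$ samples. Put $R_1=\phi-b_1-\ip{g_1}{\cdot}$ and
\begin{equation}\label{fit}
\tilde g=g_1+\frac1M\sum_{i>M}R_1(w_i)w_i,\qquad\tilde s^2=\frac1M\sum_{i>M}R_1(w_i)^2 .
\end{equation}
The estimate is \emph{validated} if $\|(b_1,g_1)\|\le9$ and $\tilde s^2\le\ell/K$.

\begin{lemma}\label{lem:fit}
Let $\phi:\R^n\to[-8,8]$ be measurable.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each unit vector $v$, the probability that $\tilde g$ is validated and $|\ip{\tilde g-g_\phi}{v}|>C\sqrt\ell/K$ is at most $6e^{-\ell}$.
\item If $\|R_\phi\|_2$ obeys the bound in Lemma~\ref{lem:quiet}, then with probability at least $3/4$ the estimate is validated and $\|\tilde g-g_\phi\|\le CK^{-1/2}$.
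\end{enumerate}
\end{lemma}
\begin{proof}
Let $X,Z$ be possibly dependent variables whose subgaussian norms are at most $C$. Splitting according to whether $Z^2\le C\ell$ gives
\begin{equation}\label{mom}
\E[X^2Z^2]\le C\ell\|X\|_2^2+Ce^{-\ell}.
\end{equation}
Also, $|XZ|\le C\ell$ except with probability $e^{-2\ell}$, and truncation at this level changes the mean by at most $Ce^{-\ell}$. Apply Bernstein's inequality to the truncated variable and recall that $M=K\ell^2$. With probability at least $1-3e^{-\ell}$, the average of $M$ independent copies of $XZ$ is then within $C(\|X\|_2K^{-1/2}+K^{-1})$ of $\E[XZ]$.

For (i), condition on the first $M$ samples and assume $\|(b_1,g_1)\|\le9$. Apply the last bound with $X=R_1$, first for $Z=R_1$ and then for $Z=\ip wv$. If $\tilde s^2\le\ell/K$, the first application gives $\|R_1\|_2\le C\sqrt{\ell/K}$. Since $\E[R_1w]=g_\phi-g_1$, the second gives (i).

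For (ii), the vector $R_\phi(w)(1,w)$ has mean zero. By \eqref{mom} with $Z=\|(1,w)\|/\sqrt n$, its average over $M$ samples has mean square norm at most $Cn\ell/(KM)\le C/K$. The normal equations, \ref{F4} and Markov's inequality give $\|(b_1,g_1)-(\E\phi,g_\phi)\|^2\le C/K$ with probability at least $0.9$. On this event $\|R_1\|_2^2\le C/K$, and $\|(b_1,g_1)\|\le9$ because $\|(\E\phi,g_\phi)\|\le8$. The conditional means of $\tilde s^2$ and, by \eqref{mom}, of $\|\tilde g-g_\phi\|^2$ are then at most $C/K$. Markov's inequality completes the proof.
\end{proof}

\subsection{The separation routine}

\begin{algorithm}[h]
\caption{Separation from function values}\label{alg:sep}
\begin{algorithmic}[1]
\State \textbf{Input:} $F$, $q^0$, $\ell$. Set $(a,t,q)=(0,1,q^0)$.
\For{$j=0,\dots,\ell-1$}
\State Set $S=1.01^j$ and draw $M$ independent probes.
\If{some probe has slope at least $1.01S$}
\State Replace $(a,t,q)$ by the first such probe.
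\Else
\State Draw $\ell$ independent windows and compute \eqref{fit} for each.
\State Return $\tilde g/\|\tilde g\|$ for the first validated $\tilde g$ with $\|\tilde g\|\ge\eta/10$ and $\ip{\tilde g}{q^0}\ge-\kappa\|\tilde g\|$.
\State If there is no such $\tilde g$, return failure.
\EndIf
\EndFor
\State Return failure.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Approximate separation]\label{thm:sep}
Let $\mathcal V$ be a fixed set of at most $2n$ vectors of norm at most $n$, such that $F(y+sv)\le F(y)$ for all $y\in\R^n$, $s\ge0$ and $v\in\mathcal V$. Algorithm~\ref{alg:sep} makes at most $Cn\ell^8$ evaluations. With probability at least $1-e^{-\ell/2}$, they all lie within distance $1/2$ of $[0,q^0]$, and the output is a unit vector $p$ with
\[
\ip{p}{q^0}\ge-\kappa\qquad\text{and}\qquad\ip pv\le\kappa\quad\forall v\in\mathcal V.
\]
\end{theorem}
\begin{proof}
The number of evaluations is $O(\ell M)$. We generate in advance the random variables for all probes, windows and samples of every stage $j$.

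\emph{Termination at a quiet chord.} Except with probability $C\ell Me^{-\ell}$, all Gaussian vectors have norm at most $\sqrt n+\sqrt{2\ell}$. Each probe and each point sampled in a window then lies within $2^{1-\ell}(\sqrt n+\sqrt{2\ell})$ of the current chord. Summing over the stages proves the claim on locations. Moreover, $\|q\|\le1+\sqrt2\,\eta\ell(\sqrt n+\sqrt{2\ell})\le2\sqrt n$ throughout. All slopes are thus at most $2\Lambda\sqrt n<1.01^\ell$, so the algorithm reaches its windows. Since $|\mathcal I|\le7K$, a chord that is not quiet survives its $M$ probes with probability at most $\exp(-M/(7000K))\le e^{-\ell}$. Hence the final chord is quiet, except with probability $\ell e^{-\ell}$.

\emph{The accumulated tilt is nearly orthogonal to $g_\phi$.} We claim that, except with probability $e^{-\ell}$, every window used satisfies
\begin{equation}\label{decor}
|\ip{g_\phi}{q-q^0}|\le\tfrac\kappa2\|g_\phi\|.
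\end{equation}
A \emph{history} specifies a final stage $j$, the index of one probe in each earlier stage, and the index of one window. There are at most $\ell^2M^\ell\le e^{\ell^2}$ histories. Fix one with $j\ge1$, since $q=q^0$ when $j=0$. Define $q$ and the window by adopting the specified probes regardless of their slopes.

Let $\xi_i,w_i,\lambda_i$ belong to the probe adopted at stage $i$. Condition on all random variables other than $\xi_0,w_0,\dots,w_{j-1}$. Then
\[
q-q^0=\eta\sum_{i<j}\lambda_iw_i,\qquad z=z^\circ+2^{-\ell}\xi_0+\sum_{i<j}c_iw_i
\]
for a fixed point $z^\circ$ and fixed scalars $c_i$. If $\lambda_i\ne0$, all later chords have $t\le2^{-2\ell}$. Therefore $|c_i|\le\eta\lambda_i\ell\,2^{-2\ell}\le2^{-2\ell}$ for all $i$. Write $z-z^\circ=\varsigma\omega$ with $\omega\sim\Nor$ and $\varsigma\ge2^{-\ell}$. Gaussian regression gives
\[
q-q^0=\gamma\omega+\omega',\qquad|\gamma|=\frac\eta\varsigma\Big|\sum_i\lambda_ic_i\Big|\le2^{-\ell},
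\]
where $\omega'$ is centered Gaussian, independent of $\omega$, with covariance at most $2\ell\eta^2I=2\ell^{-3}I$. Under our conditioning $g_\phi$ is a function of $z$, and hence of $\omega$. With probability at least $1-3e^{-2\ell^2}$ we thus have
\[
|\ip{g_\phi}{q-q^0}|\le\big(2^{-\ell}(\sqrt n+2\ell)+2\sqrt{2/\ell}\,\big)\|g_\phi\|\le\tfrac\kappa2\|g_\phi\|.
\]
A union bound over histories proves the claim.

\emph{A vector is returned.} Given a quiet final chord with $\|q\|\le2\sqrt n$, some window satisfies the conclusions of Lemmas~\ref{lem:quiet} and \ref{lem:fit}(ii), except with probability $(7/16)^\ell$. For that window, \eqref{decor} gives $\ip{g_\phi}{q^0}\ge\eta/4-\frac\kappa2\|g_\phi\|$, and so $\|g_\phi\|\ge\eta/6$. Since $\|\tilde g-g_\phi\|\le C\eta\ell^{-1/2}$, its estimate passes all the tests.

\emph{The returned vector separates.} Each $\phi$ is nonincreasing along each $v\in\mathcal V$, because clipping preserves order. Pairing $w$ with its reflection in $v^\perp$ shows that $\ip{g_\phi}{v}\le0$. By Lemma~\ref{lem:fit}(i), except with probability $12n\ell e^{-\ell}$, the output satisfies $\ip pv\le Cn\sqrt\ell/(K\eta)=C\ell^{-5/2}\le\kappa$ for all $v\in\mathcal V$.

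The exceptional probabilities sum to at most $e^{-\ell/2}$.
\end{proof}

\section{A zeroth-order algorithm for minimizing SPB functions}\label{sec4}

\subsection{Finding a descent step}

Let $h:\R^d\to\R$ be locally Lipschitz with $h(0)=0$, and let $\Lambda\ge1$. We seek $u\in\B$ with $h(u)\le-1/4$, assuming that some unknown unit vector $v^*$ satisfies
\begin{equation}\label{nonstat}
\|\zeta\|\le\Lambda\quad\text{and}\quad\ip{\zeta}{v^*}\le-1\qquad\forall\zeta\in\partial_G^2h(0).
\end{equation}
Algorithm~\ref{alg:cut} localizes $v^*$ by the center of gravity method, as in \cite{DDLPY}, but obtains its cuts from Algorithm~\ref{alg:sep} with $n=d+1$.

\begin{algorithm}[h]
\caption{Cutting plane search for a descent step}\label{alg:cut}
\begin{algorithmic}[1]
\State \textbf{Input:} $h$, $\ell$. Set $\mathcal K=\B$.
\For{$i=1,\dots,d\ell$}
\State With $v$ uniform on $\mathcal K$, compute $u=\E v$ and $\Gamma=\E[(v,1)(v,1)^\top]$.
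\State If $h(u)\le-1/4$, return $u$.
\State Define $F(\Gamma^{-1/2}(y,s))=4h(y)+2s$ and $q^0=\Gamma^{-1/2}(u,1)$. Obtain $p$ from Algorithm~\ref{alg:sep}.
\State Replace $\mathcal K$ by $\{v\in\mathcal K:\ip{p}{\Gamma^{-1/2}(v,1)}\le\kappa\}$.
\EndFor
\State Return failure. Also do so as soon as Algorithm~\ref{alg:sep} fails or $\mathcal K$ has empty interior.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Descent step]\label{lem:descent}
Let $\ell\ge C_1\ln(2d\Lambda)$ be an integer, where $C_1$ is a large absolute constant. There is a procedure that makes at most $Cd\min\{d\ell^9,\Lambda^2\ell\}$ evaluations and returns either failure or a point $u\in\B$ with $h(u)\le-1/4$. Under \eqref{nonstat}, it fails with probability at most $e^{-\ell/4}$.
\end{lemma}
\begin{proof}
We give a procedure for each term of the minimum and use the cheaper one. Both have a fixed budget and check their output, so only the failure probability needs \eqref{nonstat}.

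Let $\varrho$ be the support function of $\partial^2_Gh(0)$, and set $\tilde h(y)=\min_{z\in\B_2}\{h(z)+\varrho(y-z)\}$. The mean value theorem \cite[Theorem~2.3.7]{Clarke} gives $\tilde h=h$ on $\B_2$. Subadditivity gives $\tilde h(y+v)\le\tilde h(y)+\varrho(v)$ for all $y,v$, so $\tilde h$ is $\Lambda$-Lipschitz. The successful runs below query only points of $\B_2$. We may therefore assume $h=\tilde h$.

\emph{First procedure.} Run Algorithm~\ref{alg:cut}, at cost $O(d^2\ell^9)$. The $2d$ points $\frac34v^*\pm\frac1{4\Lambda}e_i$ lie in $\B$ and satisfy $\varrho(v)\le-1/2$. Suppose that they belong to $\mathcal K$ and that $h(u)>-1/4$. Block inversion and \ref{F1} give
\[
\|\Gamma^{-1/2}(v,1)\|^2=1+\ip{v-u}{\Sigma^{-1}(v-u)}\le n^2\qquad\forall v\in\mathcal K,
\]
and in particular $\|q^0\|=1$. As $\|\Gamma\|\le2$, the function $F$ is $7\Lambda$-Lipschitz. It satisfies $F(q^0)-F(0)\ge1$ and is nonincreasing along $\Gamma^{-1/2}(v,1)$ for each of the $2d$ points $v$. Theorem~\ref{thm:sep} applies. With probability at least $1-e^{-\ell/2}$, the cut retains all these points, and $h$ is queried only in $\B_{1+\sqrt2/2}$.

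For $v$ uniform on $\mathcal K$, the variable $X=\ip{p}{\Gamma^{-1/2}(v,1)}$ is log-concave, with $\E X^2=1$ and $\E X\ge-\kappa$. By \ref{F2},
\[
2\kappa\le\tfrac12(\E|X|+\E X)=\E\max\{X,0\}\le\kappa+\PP(X>\kappa)^{1/2}.
\]
The cut thus removes at least a $\kappa^2$ fraction of the volume. The convex hull of the $2d$ points contains a ball of radius $1/(4\Lambda\sqrt d)$, whereas $(1-\kappa^2)^{d\ell}<(4\Lambda\sqrt d)^{-d}$. So $d\ell$ such cuts are impossible, and the failure probability is at most $d\ell e^{-\ell/2}\le e^{-\ell/4}$.

\emph{Second procedure.} This adapts the online learning argument of \cite{CMO,KS24}, with the estimator of \cite{Shamir}. Let $\sigma=2^{-\ell}$ and $V=8d\Lambda^2$. Starting from $u=0$, repeat the following $\lceil8V\rceil$ times. Return $u$ if $h(u)\le-1/4$. Otherwise draw $U$ uniformly from $[0,1]$ and $w\sim\Nor$, and replace $u$ by the projection onto $\B$ of $u-G/(2V)$, where
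\[
G=\frac{h(Uu+\sigma w)-h(Uu-\sigma w)}{2\sigma}\,w .
\]
The scalar factor is odd and $\Lambda$-Lipschitz in $w$, so its fourth moment is at most $16\Lambda^4$ by \ref{F3}. Hence $\E\|G\|^2\le V$. The Gaussian smoothing $h_\sigma(y)=\E h(y+\sigma w)$ satisfies $|h_\sigma-h|\le\Lambda\sigma\sqrt d$ and $\E G=\int_0^1\nabla h_\sigma(su)\,ds$. Thus, as long as $h(u)>-1/4$,
\[
\ip{\E G}{u-v^*}\ge h_\sigma(u)-h_\sigma(0)+1\ge1/2.
\]
Each update lowers $\|u-v^*\|^2$ by at least $1/(4V)$ in conditional expectation. This quantity starts at $1$, so the run returns a point with probability at least $1/2$. Make $\ell$ independent runs. They all fail with probability at most $2^{-\ell}$, and all queries lie in $\B_2$ except with probability $e^{-\ell}$.
\end{proof}

\subsection{Complexity for $(\delta,\epsilon)$-stationarity}

For $f$ satisfying \eqref{spb}, the number $L(x)={\rm R}_1(\|x\|+\delta)^m+{\rm R}_2$ bounds the norm of every element of $\partial_G^\delta f(x)$. The following algorithm does not need to know $\inf f$.

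\begin{algorithm}[h]
\caption{Zeroth-order Goldstein descent for SPB functions}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} $x^0\in\R^d$, $\delta,\epsilon>0$, $\beta\in(0,1)$.
\For{$k=0,1,2,\dots$}
\State Set $\Lambda_k=1+L(x^k)/\epsilon$ and $\ell_k=\lceil C_1\ln(2d\Lambda_k(k+2)/\beta)\rceil$.
\State Apply Lemma~\ref{lem:descent} with $\Lambda_k,\ell_k$ to $h_k(y)=\frac{2}{\delta\epsilon}[f(x^k+\delta y/2)-f(x^k)]$.
\State If it returns $u$, set $x^{k+1}=x^k+\delta u/2$. Otherwise stop and output $\bar x=x^k$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Complexity bound for Algorithm~\ref{alg:main}]\label{thm:main}
Let $f$ satisfy \eqref{spb}, and suppose that $\Delta=f(x^0)-\inf f<\infty$. Define
\[
N=\frac{\Delta}{\delta\epsilon},\qquad\bar\Lambda=1+\frac{{\rm R}_1(\|x^0\|+4\Delta/\epsilon+\delta)^m+{\rm R}_2}{\epsilon},\qquad\bar\ell=\ln\frac{2d\bar\Lambda(2+N)}{\beta}.
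\]
Algorithm~\ref{alg:main} always stops after at most
\begin{equation}\label{count}
C\,d\,(1+N)\min\{d\,\bar\ell^{\,9},\ \bar\Lambda^2\bar\ell\}
\end{equation}
function evaluations. Its output satisfies
\[
\PP\big(\dist(0,\partial_G^\delta f(\bar x))\le\epsilon\big)\ge1-\beta\qquad\text{and}\qquad\E\big[\dist(0,\partial_G^\delta f(\bar x))\big]\le(1+\beta)\epsilon .
\]
\end{theorem}
\begin{proof}
Each step has length at most $\delta/2$ and lowers $f$ by at least $\delta\epsilon/8$. There are therefore at most $8N$ steps, and $\|x^k-x^0\|\le4\Delta/\epsilon$. Hence $\Lambda_k\le\bar\Lambda$ and $\ell_k\le C\bar\ell$, which gives \eqref{count}.

We have $\partial_G^2h_k(0)=\epsilon^{-1}\partial_G^\delta f(x^k)$. If $x^k$ is not $(\delta,\epsilon)$-stationary, then \eqref{nonstat} holds with $v^*=-\hat\zeta$, where $\zeta$ is the least norm element of this set. So the probability of stopping at iteration $k$ at a nonstationary point is at most $\E[\beta\Lambda_k^{-1}(k+2)^{-2}]$, because conditionally on $x^k$ it is at most $e^{-\ell_k/4}\le\beta\Lambda_k^{-1}(k+2)^{-2}$. The stationarity measure at $x^k$ is at most $\epsilon\Lambda_k$. Both conclusions follow by summing over $k$.
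\end{proof}

\begin{remark}[Comparison with results for SPB functions]
In terms of the number $T$ of evaluations, Theorem~\ref{thm:main} gives the rate $\widetilde O(d^2\Delta/(\delta T))$ for the expected stationarity measure. The exponent of $1/T$ in \cite[Theorem~5.2]{LPSY} is below $1/4$.

The proof works for any locally Lipschitz $f$ with a known bound $L(x)$ on $\partial^\delta_Gf(x)$. Since $f(x^k)$ decreases, one may replace $\bar\Lambda$ by the supremum of $1+L(x)/\epsilon$ over $\{x\in\B(x^0,4\Delta/\epsilon):f(x)\le f(x^0)\}$. For level-bounded $f$ and locally bounded $L$, the cost is then $\widetilde O(\min\{d^2\delta^{-1}\epsilon^{-1},d\delta^{-1}\epsilon^{-3}\})$. This improves the bound $\widetilde O(d^{3/2}\delta^{-1}\epsilon^{-3})$ of \cite{XLD} for all relative sizes of $d$ and $1/\epsilon$.
\end{remark}

\begin{remark}[Comparison with results for Lipschitz functions]
For $L$-Lipschitz $f$, the bound \eqref{count} improves on \cite{KS24} once $L^2/\epsilon^2$ exceeds $d$ by logarithmic factors. Counting a gradient as $d$ values, it matches up to logarithms the bound that \cite{DDLPY} obtains under weak convexity. Randomization is essential \cite{Kdet,DY}.

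The lower bounds in \cite{KS22,K26} use a dimension that grows polynomially with $L/\epsilon$, and are consistent with \eqref{count}. In \cite[section~3.1]{SHDJ}, the first of them is said to exclude a complexity polynomial in $d,1/\delta,1/\epsilon$ and $\ln L$. That deduction does not account for the growing dimension, and Theorem~\ref{thm:main} attains such a complexity.

Our result concerns oracle complexity. Algorithm~\ref{alg:cut} uses exact moments of convex bodies, and Algorithm~\ref{alg:sep} uses differences at scales as small as $2^{-\widetilde O(d)}$.
\end{remark}

\section{Lower complexity bounds}\label{sec5}

Our hard instance is a chain of maxima of random linear forms. Nearly quadratic lower bounds for convex minimization from exact values were proved by Kerger \cite{Kerger} for deterministic algorithms and by Zhang, Zhang, Qi and Lin \cite{ZZQL} for randomized ones. Lemma~\ref{lem:lock} is a statement of the same kind, which we prove in the form needed here. Hiding each stage until the preceding one is solved follows \cite{CDHS,XY}. All our stages share the same coordinates, so their number can be exponential in $d$.

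In this section $n=d-1$, $\alpha=0.01$ and $1\le k\le n$. For $j=1,\dots,J$, \emph{block} $j$ consists of $k$ vectors $\zeta_{ji}\sim\Nor$ in $\R^n$, all independent. Set
\[
g_{ji}=\sqrt{k/n}\,\zeta_{ji},\qquad\theta_j=\frac1k\sum_{i=1}^kg_{ji}\sim\mathcal N(0,I/n),
\]
\[
H_j(y)=\min_i\ip{g_{ji}}{y}-\alpha\|y\|,\qquad G_j(y)=\ip{\theta_j}{y}-\alpha\|y\|.
\]
Note that $H_j\le G_j$.

\begin{lemma}[Cost of one stage]\label{lem:lock}
Let $n\ge C$ and $T_0=\lfloor c_1kn/\ln(2k)\rfloor$, where $c_1$ is a small absolute constant. If an algorithm that initially has no information on block $j$ adaptively queries $H_j$ at $y_1,\dots,y_{T_0}$, then $\PP(\max_tG_j(y_t)>0)\le1/20$.
\end{lemma}
\begin{proof}
Drop the index $j$ and fix the algorithm's randomness. Let the oracle also reveal the least index attaining the minimum. Denote the information after $t$ queries by $\mathcal F_t$, and put $\zeta=(\zeta_1,\dots,\zeta_k)$ and $\bar\zeta=\E[\zeta\mid\mathcal F_t]$.

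For a list $\iota\in\{1,\dots,k\}^t$, consider the run in which the oracle answers with the indices in $\iota$, whether or not they attain the minimum. This run makes $t$ adaptive linear measurements, each of a single $\zeta_i$. Given its answers, the $\zeta_i$ are independent Gaussians with identity covariance on affine subspaces. Their joint mean $\mu_\iota$ lies in the span of the measurements. Each measurement adds to $\|\mu_\iota\|^2$ either zero or the square of a fresh standard Gaussian, so $\E e^{\|\mu_\iota\|^2/4}\le2^{t/2}$.

Given these answers, the event that $\iota$ is the true list imposes a separate convex constraint on each $\zeta_i$. Let $p_\iota$ be its conditional probability. It follows that, given $\mathcal F_t$, the $\zeta_i$ are independent and $\zeta$ satisfies \ref{F5}. By Jensen's inequality for exponential moments, conditioning a standard Gaussian on an event of probability $p$ moves its mean by at most $\sqrt{2\ln(1/p)}$. On the event that $\iota$ is true, we thus have $\|\bar\zeta\|^2\le\|\mu_\iota\|^2+2\ln(1/p_\iota)$. Hence
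\[
\E e^{\|\bar\zeta\|^2/4}\le\sum_\iota\E\big[p_\iota^{1/2}e^{\|\mu_\iota\|^2/4}\big]\le(2k)^t,\qquad\text{so}\qquad\E\|\bar\zeta\|^2\le4t\ln(2k).
\]
Conditional independence gives $\E\ip{\bar\zeta_i}{\bar\zeta_{i'}}=\E\ip{\zeta_i}{\zeta_{i'}}=0$ for $i\ne i'$. The martingale $\bar\theta_t=\E[\theta\mid\mathcal F_t]$ therefore satisfies $\E\|\bar\theta_{T_0}\|^2\le4T_0\ln(2k)/(kn)\le4c_1$. By Doob's inequality, $\max_t\|\bar\theta_t\|\le\alpha/2$ except with probability $1/40$. In that case, $G(y_t)>0$ requires $\ip{\theta-\bar\theta_{t-1}}{\hat y_t}>\alpha/2$. By \ref{F5}, this has probability at most $e^{-\alpha^2n/8}$ for each of the $T_0\le n^2$ queries.
\end{proof}

We now join the stages. Write $x=(s,y)\in\R\times\R^n$, and let $A=1000\sqrt k$, $s_*=10J+10$ and $W=5As_*$. Define
\begin{align*}
\lambda_j(x)&=\min\{3-H_j(y),\ A/2,\ (A/2)(3-|s-10j|)\},\\
\gamma_j(x)&=\min\{s-10j,\ 2-G_j(y)-100(s-10j-14)_+,\ 10j+16-s\}\quad(j<J),\\
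\gamma_J(x)&=\min\{s-10J,\ 2-G_J(y)\},\\
Q(x)&=\max\{0,\ \max\nolimits_j\lambda_j(x),\ W\max\nolimits_j\gamma_j(x)\}.
\end{align*}
With $P_0(s)=A|s-s_*|-As_*$ and $P_1(s)=A|s|+W/2$, the hard instance is
\begin{equation}\label{hard}
f(x)=\alpha\|y\|+\min\{P_1(s),\ P_0(s)+Q(x)\}.
\end{equation}
The term $\gamma_j$ hides the later stages unless $G_j(y)>1$, and $\lambda_j$ supplies a descent direction toward such points. We have $W/2\le P_1-P_0\le0.9W$, $f(0)=0$ and $\inf f\ge-As_*$.

\begin{lemma}[Location of stationary points]\label{lem:geom}
Let $\delta_0=10^{-4}$ and $\epsilon_0=0.005$. Suppose that
\begin{equation}\label{good}
\|g_{ji}\|\le2\sqrt k\quad\text{and}\quad\big|\ip{g_{ji}}{\theta_{j'}}-\mathbf 1\{j=j'\}\big|\le0.01\qquad\text{for all $i$ and $|j-j'|\le1$}.
\end{equation}
Then $f$ is $103W$-Lipschitz, and every $(\delta_0,\epsilon_0)$-stationary point satisfies $G_J(y)>1$.
\end{lemma}
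\begin{proof}
Call a branch of \eqref{hard} \emph{active} if it attains all the maxima and minima that enclose it. At almost every $x'=(s',y')$, the gradient of $f-\alpha\|y\|$ is that of an active branch. If a branch inside $Q$ is active, then $0\le Q\le0.9W$. The branches fall into six types.
\begin{enumerate}[label=(\alph*),nosep]
\item $P_1$, or the first entry of some $\gamma_j$. The gradient is $(b,0)$ with $b\ge A$. Indeed, if $P_1$ is active, then some $\gamma_j\ge1/2$, so $s'>0$.
\item The second entry of $\gamma_j$. The gradient is $(b,W(\alpha\hat y'-\theta_j))$ with $|b|\le101W$.
\item The first entry of $\lambda_j$. The gradient is $(-A,\alpha\hat y'-g_{ji})$ for some $i$.
\item The second entry of $\lambda_j$.
\item The third entry of $\gamma_j$.
\item The third entry of $\lambda_j$, or the entry $0$ of $Q$.
\end{enumerate}
The Lipschitz bound follows. Types (d)--(f) do not depend on $y$, and types (b)--(f) have $s$-derivative at most $-A/2$ where $s'<s_*$.

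Fix $x=(s,y)$ with $G_J(y)\le1$, and let $\mathcal U$ be the open ball of radius $10^{-3}$ about $x$. By \cite[Theorem~2.5.1]{Clarke}, it suffices to find $v\ne0$ with $\ip{\nabla f}{v}\le-0.006\|v\|$ almost everywhere in $\mathcal U$. At most two consecutive indices $j$ have $\lambda_j\ge0$ or $\gamma_j\ge0$ somewhere in $\mathcal U$. Let $\theta$ be the sum of their vectors $\theta_j$. By \eqref{good}, $\|\theta\|\le1.5$, and for these indices
\begin{equation}\label{key}
\ip{\alpha\hat y'-\nu}{\theta}\le-0.96\qquad\text{for }\nu\in\{\theta_j,g_{j1},\dots,g_{jk}\}.
\end{equation}

If $\mathcal U\subset\{s'<s_*\}$ and type (a) does not occur in $\mathcal U$, take $v=(1,0)$. In all remaining cases type (f) does not occur, for the following reasons. If $\mathcal U$ meets $\{s'\ge s_*\}$, or $P_1$ is active in $\mathcal U$, then some $\gamma_j$ is at least $1/2$ at a point of $\mathcal U$. Being $101$-Lipschitz, it exceeds $1/4$ on $\mathcal U$, so $Q>A/2$ there. If the first entry of $\gamma_j$ is active at $x''\in\mathcal U$, then $0\le s''-10j\le0.9$ and $H_j(y'')\le G_j(y'')\le2$. Throughout $\mathcal U$, the function $\lambda_j$ is then positive, its third entry exceeds $A/2$, and every other $\lambda_{j'}$ is negative.

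If only types (a)--(c) occur, take $v=(-1/(2A),\theta)$. Then $\|v\|\le2$, and \eqref{key} gives $\ip{\nabla f}{v}\le-0.4$.

Finally, suppose that (d) or (e) occurs at some $x''\in\mathcal U$. In case (d), $-H_j(y'')\ge A/2-3$. In case (e), $10j+15.1\le s''\le10j+16$, so $G_j(y'')\le-108$. Either way $\|y\|\ge100$. Take $v=(0,\theta/10-\hat y)$, so that $\|v\|\le1.15$. The derivative of $\alpha\|y\|$ along $v$ is at most $-0.008$ on $\mathcal U$, and types (a), (d), (e) contribute zero. Two types remain.
\begin{itemize}[nosep]
\item If (b) is active at $x'$, then $G_j(y')\le2$, so $G_j(y)\le3$ and $\ip{\theta_j}{\hat y}\le0.04$.
\item If (c) is active at $x'$, then $|s'-10j|\le3$. This excludes (e), so (d) occurs with the same $j$. As $H_j$ is $3\sqrt k$-Lipschitz, the active row has $\alpha\|y\|-\ip{g_{ji}}{y}\ge A/2-3-\sqrt k>0$. Thus $\ip{g_{ji}}{\hat y}\le0.04$.
\end{itemize}
In both cases \eqref{key} gives $\ip{\alpha\hat y'-\nu}{\theta/10-\hat y}\le-0.096+0.04<0$. Hence $\ip{\nabla f}{v}\le-0.008$.
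\end{proof}

\begin{theorem}[Lower bound for randomized algorithms]\label{thm:lower}
Let $N=\Delta/(\delta\epsilon)\ge C$ and $d\ge C\ln N$. Consider any randomized algorithm that makes at most
\[
T\le c\,\frac{d^2+d^{3/2}N}{\ln^2(dN)}
\]
function evaluations. There is a function $f$ on $\R^d$, with Lipschitz constant at most $\max\{\Delta/\delta,\epsilon\sqrt d\}$ and with $f(0)-\inf f\le\Delta$, for which the output is $(\delta,\epsilon)$-stationary with probability at most $1/4$.
\end{theorem}
\begin{proof}
The rescaling $x\mapsto\frac{\delta\epsilon}{\delta_0\epsilon_0}f(\delta_0x/\delta)$ turns $(\delta_0,\epsilon_0)$-stationarity into $(\delta,\epsilon)$-stationarity and multiplies Lipschitz constants by $\epsilon/\epsilon_0$. We thus work at accuracy $(\delta_0,\epsilon_0)$ with gap at most $\delta_0\epsilon_0N$. Take $k=\lfloor c_2n/\ln(dN)\rfloor\ge1$ and $J=\lfloor c_3N/\sqrt k\rfloor$ for small absolute constants $c_2,c_3$. We count the output as one more query.

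Suppose first that $J\ge1$, and use \eqref{hard}. Its gap is at most $As_*\le\delta_0\epsilon_0N$. Under \eqref{good}, its rescaled Lipschitz constant is at most $515\delta_0\epsilon N\le\Delta/\delta$. Given $\zeta_{ji}$, the variable $\ip{g_{ji}}{\theta_{j'}}$ is Gaussian, with mean $\mathbf 1\{j=j'\}\|\zeta_{ji}\|^2/n$ and variance at most $k\|\zeta_{ji}\|^2/n^2$. So \eqref{good} fails with probability at most $CJke^{-cn/k}\le0.01$. For small $c$, the assumption on $T$ gives $T+1\le JT_0/2$.

Consider a query with $G_{j'}(y)\le1$ for all $j'\ge j$. If $s\ge10j+1$, then some $\gamma_{j'}\ge1$, so $f=\alpha\|y\|+P_1(s)$. If $s<10j+1$, then $\gamma_j=s-10j$, and $\lambda_{j'},\gamma_{j'}<0$ for $j'>j$. In both cases $f(x)$ is given by a formula $f_j(x)$ that involves only $x$, $H_j(y)$ and the blocks before $j$.

Define an auxiliary run with a counter $j$, initially $1$. At a query $(s,y)$, increase the counter by one if $G_j(y)>0$. Stop if it exceeds $J$, and otherwise answer with $f_j(x)$ for the current counter. Blocks beyond the counter are independent of the past of this run. Hence, except with probability $(T+1)Je^{-\alpha^2n/2}\le0.01$, no query has $G_{j'}(y)>0$ for an index $j'$ larger than the counter just before that query. On this event the auxiliary and true runs agree, and the output can have $G_J(y)>1$ only if the counter passes $J$.

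Call stage $j$ \emph{fast} if the counter leaves $j$ fewer than $T_0$ queries after reaching it. Conditionally on the earlier blocks and the past, Lemma~\ref{lem:lock} bounds the probability of this by $1/20$. By Markov's inequality, at least $J/2$ stages are fast with probability at most $0.1$. Otherwise, passing $J$ takes more than $JT_0/2$ queries. By Lemma~\ref{lem:geom}, the success probability conditional on \eqref{good} is at most $0.11/0.99<1/4$. Some realization of the blocks is therefore as required.

If $J=0$, then $d^{3/2}N\le Cd^2$, so $T+1\le T_0$. Use a single block and $f(s,y)=\max\{-H_1(y),-2\}$. Its gap is at most $2\le\delta_0\epsilon_0N$. Under \eqref{good}, its rescaled Lipschitz constant is at most $3\sqrt k\,\epsilon/\epsilon_0\le\epsilon\sqrt d$. Near a point with $G_1(y)\le1$ we have $f=-H_1$, so \eqref{key} with $\theta=\theta_1$ shows that the point is not stationary. Lemma~\ref{lem:lock} completes the proof.
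\end{proof}

\begin{remark}[Sharpness of Theorem~\ref{thm:main}]
The hard instances are Lipschitz, hence SPB, with $L/\epsilon\le\max\{N,\sqrt d\}$. Suppose that a bound $d^aN^b$, times a polylogarithmic function of $d$, $N$ and $L/\epsilon$, holds for all parameters. Taking $N$ constant shows that $a\ge2$, and taking $d$ of order $\ln N$ shows that $b\ge1$. For bounded $N\ge C$, the complexity on the class in Theorem~\ref{thm:lower} is $\widetilde\Theta(d^2)$. For larger $N$, our bounds differ by a factor $\min\{N,\sqrt d\}$ up to logarithms, and we leave this gap open. Theorem~\ref{thm:lower} does not cover fixed $d$ with $N\to\infty$.
\end{remark}

\end{document}
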